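\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[theorem]{\bf Remark}
\newtheorem*{claim}{Claim}
\setlist[enumerate]{parsep=0pt,itemsep=1pt,topsep=2pt}
\setlist[itemize]{parsep=0pt,itemsep=1pt,topsep=2pt}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\operatorname{\mathbb P}}
\newcommand{\mean}{\operatorname{\mathbb E}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\gnk}{G_{n,k}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}

\title{The exact thresholds for perfect matchings and Hamilton cycles in uniform attachment graphs}
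\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform attachment graph on $\{1,\dots,n\}$, every vertex $t\ge2$ is joined to $k$ earlier vertices, picked uniformly and independently. We show that, with probability tending to 1, this graph has a perfect matching when $k\ge 2$ and a Hamilton cycle when $k\ge 3$. Both bounds are best possible. They improve the bounds $k\ge5$ and $k\ge 13$ of Acan (2019), and the second answers a question of Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger. The proofs combine Tutte's factor theorems with an analysis of the local limit of the graph. Hamilton cycles are obtained by joining the paths of a spanning linear forest at random, without rotations.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{uniform attachment graph} $\gnk$ is grown from a single vertex by adding the vertices $2,\dots,n$ in order. Each new vertex sends $k$ edges back, and their other ends are independent uniform samples from the vertices already present. The model goes back at least to Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{BRST}. In this paper we determine the values of $k$ for which it contains a perfect matching, or a Hamilton cycle, with high probability (whp).

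These questions have been settled for the best known homogeneous models with bounded average degree. Robinson and Wormald~\cite{RW} proved that random $d$-regular graphs are Hamiltonian whp for each fixed $d\ge3$. In the $k$-out model, where each vertex samples from the whole vertex set, two choices suffice for a perfect matching (Frieze~\cite{Frieze86}) and three suffice for a Hamilton cycle (Bohman and Frieze~\cite{BF}). Uniform attachment is less favourable, since it has many more vertices of small degree. About a quarter of the vertices of $G_{n,3}$ have degree three, against a proportion $e^{-3}$ in the $3$-out graph.

Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger~\cite{FGPR} showed that whp $\gnk$ has a perfect matching for $k\ge159$ and a Hamilton cycle for $k\ge3214$. They also showed that whp $G_{n,2}$ is not Hamiltonian, and asked whether $G_{n,3}$ is. Acan~\cite{Acan} lowered the two bounds to $5$ and $13$ by means of sharper expansion estimates. To our knowledge these were the best bounds so far. We prove that the correct values are $2$ and $3$.

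The arguments of~\cite{FGPR,Acan} hold back some of the choices of every vertex and use them to enlarge a matching or a path. At the optimal values no choice can be spared in this way. We start instead from Tutte-type conditions, as was done for the $k$-out model in~\cite{Frieze86,BF}. Large violations of these conditions are excluded by an almost perfect fractional matching (or $2$-matching) on the local limit of $\gnk$. To construct it we use the message-passing method developed by Bordenave, Lelarge and Salez~\cite{BLS}, Salez~\cite{Salez} and Lelarge~\cite{Lelarge}. Our contribution there is to solve the resulting equations, which depend on the ages of the vertices. To pass from $2$-factors to Hamilton cycles, we set aside some of the last vertices, cover the rest of the graph by paths, and let the vertices set aside join these paths at random. This last step is a second moment argument in the spirit of~\cite{RW}, and it uses an estimate on random pairings closely related to the work of Kim and Wormald~\cite{KW}.

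The results are stated in Section~\ref{sec:results}. Section~\ref{sec:tutte} deals with large Tutte sets and serves both theorems. Perfect matchings are treated in Section~\ref{sec:matchings} and Hamilton cycles in Section~\ref{sec:cycles}.

\section{Main results}\label{sec:results}

\textbf{Notation and terminology.} We regard $\gnk$ as a loopless multigraph on $[n]=\{1,\dots,n\}$, which does not affect the two properties under study. Its edges are labelled $(t,i)$, where $2\le t\le n$ and $i\in[k]$. The edge $(t,i)$ joins its \emph{tail} $t$ to its \emph{head}, which is uniform in $[t-1]$, and all heads are independent. The head is a \emph{parent} of the tail, and the tail is a \emph{child} of the head. Two parallel edges form a cycle of length two. Distances to an edge are measured to its nearer end. As in~\cite{FGPR,Acan}, a \emph{perfect matching} is a matching with $\lfloor n/2\rfloor$ edges. We use the Chernoff and Azuma inequalities~\cite[Chapter 2]{JLR} freely.

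\begin{theorem}\label{thm:PM}
Whp, $G_{n,2}$ has a perfect matching.
\end{theorem}

\begin{theorem}\label{thm:HC}
Whp, $G_{n,3}$ has a Hamilton cycle.
\end{theorem}

\begin{Remark}
Both properties are monotone in $k$. Whp $G_{n,1}$ has no perfect matching, since many of its vertices are adjacent to two leaves, and whp $G_{n,2}$ has no Hamilton cycle, since some vertex has three neighbours of degree two (see~\cite{Acan,FGPR}). Therefore
\[
\min\{k:\gnk\text{ has a perfect matching whp}\}=2,\qquad
\min\{k:\gnk\text{ is Hamiltonian whp}\}=3 .
\]
\end{Remark}

\section{Tutte sets of $\gnk$}\label{sec:tutte}

Throughout this section $k\in\{2,3\}$ and $b=k-1$. For disjoint vertex sets $S,T$ of a loopless multigraph $\Gamma$, put
\[
\Delta_b(S,T)=b|S|-b|T|+\sum_{v\in T}d_{\Gamma-S}(v)-q(S,T).
\]
Here $q(S,T)$ counts the \emph{odd} components of $\Gamma-S-T$, that is, the components $K$ for which $b|K|+e(K,T)$ is odd.

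\begin{theorem}[Tutte, Berge; see~\cite{Tutte,LP}]\label{thm:tutte}
If $\Gamma$ has no perfect matching, then $\Delta_1(S,\emptyset)\le-2$ for some $S$. If $\Gamma$ has no $2$-factor, then $\Delta_2(S,T)\le-2$ for some $S,T$.
\end{theorem}

Our aim is to show that in $\gnk$ such sets involve only a small part of the graph, even after a few edges are removed.

\begin{proposition}\label{prop:large}
For every $\eps\in(0,1/2)$ there is $\zeta>0$ such that the following holds whp. If $\Gamma$ is obtained from $\gnk$ by deleting at most $\zeta n$ edges, and $\Delta_b(S,T)\le0$ in $\Gamma$, then $\Gamma-S-T$ has a component with at least $(1-\eps)n$ vertices.
\end{proposition}

\subsection*{A system of integral equations}

Let $X_j(A,\mu)$ be the sum of independent $\mathrm{Bin}(j,A)$ and $\mathrm{Poisson}(\mu)$ variables, and let $f_j(A,\mu)=\pr(X_j(A,\mu)<b)$. Consider continuous functions $0\le A\le C\le1$ and $0\le\mu\le\la$ on $(0,1]$, and write
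\[
u=f_k(C,\la),\qquad \hat u=f_{k-1}(C,\la),\qquad v=f_k(A,\mu),\qquad \hat v=f_{k-1}(A,\mu).
\]
The equations that we will meet are
\begin{equation}\label{eq:system}
A(x)=\frac1x\int_0^xu,\quad C(x)=\frac1x\int_0^xv,\quad
\mu(x)=\int_x^1\frac{k\hat u(s)}s\,ds,\quad \la(x)=\int_x^1\frac{k\hat v(s)}s\,ds .
\end{equation}

\begin{lemma}\label{lem:ode}
Suppose that \eqref{eq:system} holds and that
\begin{equation}\label{eq:balance}
\int_0^1 b\pr\big(X_k(C,\la)\le b\big)\,dx\ \ge\ \int_0^1\mean\min\{b,X_k(A,\mu)\}\,dx .
\end{equation}
Then $A\equiv0$, $\mu\equiv0$, $C\equiv1$ and $\la(x)=k\log(1/x)$.
\end{lemma}

\begin{proof}
A prime denotes the operator $x\frac{d}{dx}$. Thus
\[
A'=u-A,\qquad C'=v-C,\qquad \mu'=-k\hat u,\qquad \la'=-k\hat v,\qquad \mu(1)=\la(1)=0.
\]
Let $p_i=\pr(X_b(A,\mu)=i)$ and $q_i=\pr(X_b(C,\la)=i)$. Since $u=\hat u-Cq_{b-1}$ and $v=\hat v-Ap_{b-1}$, the chain rule gives
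\begin{equation}\label{eq:uv}
\begin{aligned}
v'&=kp_{b-1}\big[A(1-\hat u)+Cq_{b-1}\big]+kA\hat u\,p_{b-2},\\
u'&=kq_{b-1}\big[C(1-\hat v)+Ap_{b-1}\big]+kC\hat v\,q_{b-2}.
\end{aligned}
\end{equation}
So $u$ and $v$ are nondecreasing. Hence $A\le u$, $C\le v$, and $A,C$ are nondecreasing.

We first turn \eqref{eq:balance} into a bound on $A(1)$. Put $h(A,\mu)=\mean(b-X_k(A,\mu))^+$ and $\Theta=h(A,\mu)+h(C,\la)$. We have
\[
b\pr(X_k(C,\la)\le b)=h(C,\la)+kC\hat u+\la u,\qquad \mean\min\{b,X_k(A,\mu)\}=b-h(A,\mu).
\]
Fubini's theorem gives $\int_0^1\la u=\int_0^1kA\hat v$. From $\partial_Ah=-kf_{k-1}$ and $\partial_\mu h=-f_k$ we get $\Theta'=kA\hat v+kC\hat u$. So \eqref{eq:balance} says that $\Theta(1)=\int_0^1(\Theta+\Theta')\,dx\ge b$. As $A\le C$, this implies $h(A(1),0)\ge b/2$. Now $h(A,0)$ equals $(1-A)^2$ for $k=2$ and $2-3A+A^3$ for $k=3$. Therefore
\begin{equation}\label{eq:A1}
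A(1)<0.293\quad(k=2),\qquad\qquad A(1)<0.35\quad(k=3).
\end{equation}

\begin{claim}
We have $C(1)>A(1)$. Moreover, if $k=3$ and $C(x)\le0.35$, then $v(x)\le2.05\,C(x)$.
\end{claim}

\begin{proof}[Proof of the claim]
We use the following observation. If $\Lambda$ is bounded on $(0,x]$ and $\Lambda'\le-\Lambda$ wherever $\Lambda\ge0$, then $\Lambda(x)\le0$. Indeed, otherwise $s\Lambda(s)\ge x\Lambda(x)>0$ for all $s<x$.

Let $k=2$ and suppose that $C(1)\le0.293$. By \eqref{eq:uv}, $v'\le2Cp_0\le2Cv/(1-C)$. Hence $\Lambda=v-C-\frac94C^2$ satisfies
\[
\Lambda'\le-\frac{C^2}{1-C}\Big(\frac14+\frac{27}8C(1-3C)\Big)-\Lambda\Big(1+\frac92C-\frac{2C}{1-C}\Big).
\]
The observation applies and gives $v(1)\le0.293+\frac94(0.293)^2<0.487$. But $v(1)=(1-A(1))^2>0.499$. So $C(1)>0.293>A(1)$.

Let $k=3$ and $C(x)\le0.35$. On $(0,x]$, \eqref{eq:uv} gives $v'\le3CM$, where $M=p_1(1-q_0)+p_0(q_0+q_1)$. The variable $X_2(A,\mu)$ is odd with probability $\frac12(1-(1-2A)^2e^{-2\mu})$. So $p_1\le\frac12$, and likewise $q_1\le\frac12$. Recall that $v=p_0+(1-A)p_1$. If $p_0\ge p_1$, then
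\[
M=p_1(1+q_1)+(p_0-p_1)(q_0+q_1)\le p_0+p_1q_1\le v.
\]
If $p_0<p_1$, then $M\le p_1+p_0q_1\le\frac12v+\frac12(1+A)p_1\le\frac12(v+0.675)$. In both cases $M\le\max\{v,0.675\}$. Put $\Lambda=v-2.05C$. Where $\Lambda\ge0$ we have $M\le0.7175+\Lambda$, and so
\[
\Lambda'\le3C(0.7175+\Lambda)-2.05(1.05C+\Lambda)=(3C-2.05)\Lambda\le-\Lambda .
\]
Thus $v(x)\le2.05C(x)\le0.7175$. By \eqref{eq:A1}, $v(1)=1-3A(1)^2+2A(1)^3>0.718$. So $C(1)>0.35>A(1)$.
\end{proof}

Put $g(A,\mu)=\mean(b-X_b(A,\mu))^+$ and
\[
\Psi=b(C-A)-g(A,\mu)+g(C,\la).
\]
Since $g(A,0)=b(1-A)$, we have $\Psi(1)=0$. Also $\partial_Ag=-bf_{b-1}$ and $\partial_\mu g=-f_b$. The terms of $\Psi'$ that contain $\mu'$ and $\la'$ cancel, which leaves
\begin{equation}\label{eq:Psi}
\Psi'=b\,w_C\,(C-A)'+b\,(w_C-w_A)A',
\end{equation}
where $w_A=1-f_{b-1}(A,\mu)$ and $w_C=1-f_{b-1}(C,\la)\ge w_A$.

\begin{claim}
We have $b(C-A)'\ge-\rho\Psi$, where $\rho=1-A$ for $k=2$ and $\rho=1$ for $k=3$.
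\end{claim}

\begin{proof}[Proof of the claim]
For $k=2$ we have $\Psi=C-A-p_0+q_0$, and
\[
(C-A)'+(1-A)\Psi=(C-A)(q_0-A).
\]
This is nonnegative because $q_0\ge u\ge A$.

For $k=3$ we have $2(C-A)'+\Psi=\varphi(A,\mu)-\varphi(C,\la)$, where
\[
\varphi(A,\mu)=(1-2A)\pr(X_2(A,\mu)=1)=(1-2A)(1-A)\big((1-A)\mu+2A\big)e^{-\mu}.
\]
We must show that $\varphi(A,\mu)\ge\varphi(C,\la)$. As $A<\frac12$, this is clear if $C\ge\frac12$, so let $C<\frac12$. Note that
\[
\partial_\mu\log\varphi=\frac{1-A}{(1-A)\mu+2A}-1,\qquad
\partial_A\log\varphi=\frac{2-\mu}{(1-A)\mu+2A}-\frac2{1-2A}-\frac1{1-A}.
\]
Both derivatives are nonpositive on $\mathcal U=\{(A,\mu):A<\frac12,\ \mu+\frac{2A}{1-A}\ge1\}$, which is an up-set in $[0,\frac12)\times[0,\infty)$. This settles the case $(A,\mu)\in\mathcal U$.

Suppose that $(A,\mu)\notin\mathcal U$. Then $A<\frac13$ and $\varphi(A,\mu)\ge\varphi(A,0)=2A(1-A)(1-2A)$. This polynomial is concave on $[0,\frac13]$ and is at least $\frac4{27}$ at $A=\frac19$ and $A=\frac13$. Hence
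\begin{equation}\label{eq:philow}
\varphi(A,\mu)\ge\min\{4A/3,\ 4/27\}.
\end{equation}
Next, with $a=1-A$,
\[
v\ge f_3(A,1-2A/a)=(1+a)a^2e^{2/a-3}>0.69,
\]
since the last expression in $a$ has its minimum $0.698\ldots$ at $a=\sqrt{2/3}$. By the previous claim, $C>\frac13$. As $(\frac13,0)\in\mathcal U$, we get $\varphi(C,\la)\le\varphi(\frac13,0)=\frac4{27}$.

Finally, \eqref{eq:uv} gives $u'\le3C(q_0+q_1)\le\frac{3C}{1-C}u$. Since $C$ is nondecreasing, $u(s)\ge u(x)(s/x)^{3C(x)/(1-C(x))}$ for $s\le x$. Averaging over $s$ gives
\[
A\ge\frac{1-C}{1+2C}\,u\ge\frac{(1-C)^2}{1+2C}\,q_1,
\qquad\text{so}\qquad
\varphi(C,\la)=(1-2C)q_1\le\frac{1-4C^2}{(1-C)^2}A\le\frac43A .
\]
The last step is the inequality $(1-4C)^2\ge0$. Comparing with \eqref{eq:philow} proves the claim.
\end{proof}

Let $J(x)=\exp(-\int_x^1\rho w_C\,ds/s)$. By \eqref{eq:Psi} and the last claim,
\[
(J\Psi)'\ge bJ(w_C-w_A)A'\ge0.
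\]
As $A<1$, we have $\hat v>0$, so $\la$ is positive and decreasing on $(0,1)$. Thus $w_C$ is bounded away from zero near $0$, and $J\Psi\to0$ as $x\to0$. Since $\Psi(1)=0$, it follows that $(w_C-w_A)A'\equiv0$.

From $C(1)>A(1)$ we get $\hat v(1)>\hat u(1)$. So just to the left of $1$ we have $\la>\mu$, hence $w_C>w_A$, hence $u=A$. A nondecreasing continuous function that equals its own average over $(0,x]$ at $x$ is constant on $(0,x]$. So $u$ is constant. If $u>0$, then $\hat u\ge u$ gives $\la\ge\mu\to\infty$ as $x\to0$, and so $u\to0$, a contradiction. Hence $u\equiv0$, which forces $C\equiv1$. The other assertions now follow from \eqref{eq:system}.
\end{proof}

\subsection*{Fractional factors}

The local limit of $\gnk$ is the following random tree $\cT$, whose vertices have \emph{positions} in $(0,1)$. The position of the root $o$ is uniform. A vertex at position $x$ independently generates $k$ new parents with uniform positions in $(0,x)$, and new children at the points of a Poisson process of intensity $k\,ds/s$ on $(x,1)$. The only exception is that a vertex which was itself generated as a child generates $k-1$ new parents.

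We need two standard facts. First, if $\Phi$ is a bounded function of the rooted ball of some fixed radius, then $\frac1n\sum_v\Phi(\gnk,v)\to\mean\Phi(\cT,o)$ in probability. (See~\cite[Appendix A]{BBHR}, and~\cite{BBCS} for the preferential attachment version.) Second, like every local limit, $\cT$ satisfies the mass transport principle~\cite{AL}: for nonnegative $\Phi$,
\begin{equation}\label{eq:mtp}
\mean\sum_{w\sim o}\Phi(\cT,o,w)=\mean\sum_{w\sim o}\Phi(\cT,w,o).
\end{equation}

\begin{lemma}\label{lem:frac}
For every $\alpha>0$ there is $\kappa>0$ such that, for every $\beta>0$, whp the edges of $\gnk$ have weights $\xi_e\in[0,1]$ with the following properties.
\begin{enumerate}
\item[(i)] The numbers $b-\sum_{e\ni v}\xi_e$, $v\in[n]$, are nonnegative and their sum is at most $\beta n$.
\item[(ii)] All but at most $\alpha n$ edges satisfy $\kappa\le\xi_e\le1-\kappa$.
\end{enumerate}
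\end{lemma}

\begin{proof}
We begin with the construction of~\cite{Salez,Lelarge}. Fix $\tau>0$. For a list $\mathbf y=(y_1,\dots,y_d)$ of nonnegative numbers, put
\[
Z_j(\mathbf y)=\sum_{I\subseteq[d],\,|I|\le j}\tau^{j-|I|}\prod_{i\in I}y_i,\qquad \cR(\mathbf y)=\frac{Z_{b-1}(\mathbf y)}{Z_b(\mathbf y)}\in(0,1/\tau].
\]
Let $I$ be a random set, chosen with probability proportional to its term in $Z_b$, and let $\cD(\mathbf y)=\mean|I|\le b$. Writing $\psi(t)=t/(1+t)$, and $\mathbf y_{-i}$ for the list without $y_i$, we have $\pr(i\in I)=\psi(y_i\cR(\mathbf y_{-i}))$.

In each variable, $\cR$ is nonincreasing and $\cD$ is strictly increasing. This is clear for $b=1$. For $b=2$, let $e_1,e_2$ be the elementary symmetric polynomials of $\mathbf y$ and let $s=e_1-y_1$. Then $\partial_1\cR$ has the sign of $e_2-e_1s-\tau s$, and $\partial_1\cD$ has the sign of $\tau^2+2\tau s+e_1s-e_2$, while $e_2\le e_1s$. Comparing each $Z_j$ with its largest term, we also get
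\begin{equation}\label{eq:order}
2^{-d}\le\cR(\mathbf y)\max\{\tau,y_{(b)}\}\le2^d,
\end{equation}
where $y_{(b)}$ is the $b$-th largest entry.

On any locally finite multigraph, define \emph{messages} on directed edges as follows. Put $y^0_{wz}=0$, and let $y^{t+1}_{wz}$ be the value of $\cR$ on the messages $y^t$ that enter $w$ along its other edges. By monotonicity the even iterates increase to a limit $y^-$, and the odd iterates decrease to a limit $y^+\ge y^-$. The recursion exchanges $y^-$ and $y^+$. So on $\cT$, by \eqref{eq:mtp},
\[
\mean\cD\big((y^+_{wo})_{w\sim o}\big)=\mean\sum_{w\sim o}\psi(y^+_{wo}y^-_{ow})=\mean\sum_{w\sim o}\psi(y^-_{wo}y^+_{ow})=\mean\cD\big((y^-_{wo})_{w\sim o}\big).
\]
Hence almost surely $y^+=y^-=:y$ on the edges entering $o$, and by \eqref{eq:mtp} also on those leaving $o$. Put $\xi_{ow}=\psi(y_{wo}y_{ow})$. This is $\pr(w\in I)$ for the list of messages entering $o$.

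We now let $\tau\to0$. Let $\nu$ be the joint law of the position of $o$ and the value of $\cR$ on all messages entering $o$. Define $\hat\nu$ in the same way, but omit the message from the first parent. By the branching property, given that $o$ has position $x$, its incoming messages consist of
\begin{itemize}
\item $k$ independent samples from $x^{-1}\nu((0,x)\times\cdot)$, and
\item an independent Poisson process of intensity $\int_x^1\frac ks\,\hat\nu(ds\times\cdot)$.
\end{itemize}
Regard messages as points of the compact space $[0,\infty]$. Take a sequence $\tau\to0$ along which all the quantities at the root converge jointly in law: its position, its degree, the messages and weights on its edges, and the two values of $\cR$ above. The first marginals of $\nu$ and $\hat\nu$ are uniform, so the description of the incoming messages remains valid in the limit. For the limiting measures, set
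\begin{align*}
A(x)&=x^{-1}\nu\big((0,x)\times\{\infty\}\big),& \mu(x)&=\int_x^1\tfrac ks\,\hat\nu\big(ds\times\{\infty\}\big),\\
C(x)&=x^{-1}\nu\big((0,x)\times(0,\infty]\big),& \la(x)&=\int_x^1\tfrac ks\,\hat\nu\big(ds\times(0,\infty]\big).
\end{align*}
Given $x$, the numbers $N_\infty$ and $N_+$ of infinite and of positive incoming messages are distributed as $X_k(A,\mu)$ and $X_k(C,\la)$. By \eqref{eq:order}, a limiting value of $\cR$ is infinite exactly when fewer than $b$ inputs are positive, and it is positive exactly when fewer than $b$ inputs are infinite. This gives \eqref{eq:system}.

The symmetry \eqref{eq:mtp} between $y_{ow}$ and $y_{wo}$ also passes to the limit, so there
\[
\mean\sum_{w\sim o}\xi_{ow}\mathbf 1\{y_{ow}=\infty\}=\mean\sum_{w\sim o}\xi_{ow}\mathbf 1\{y_{wo}=\infty\}.
\]
The sum on the left is at most $b$, and it vanishes unless $N_+\le b$. The sum on the right is $\min\{b,N_\infty\}$. Indeed, if a set $I$ contains fewer than this many of the diverging entries, then adding one, or exchanging a bounded entry for one, multiplies its weight by a factor tending to infinity. So \eqref{eq:balance} holds.

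By Lemma~\ref{lem:ode}, all limiting messages entering $o$ lie in $(0,\infty)$ almost surely, and by symmetry so do those leaving $o$. Hence in the limit $0<\xi_{ow}<1$ for all $w\sim o$. Also $\sum_w\xi_{ow}=b$, because $o$ has degree greater than $b$ and the sets $I$ with $|I|<b$ have vanishing weight.

Choose $\kappa$ so that, in the limit, the expected number of edges at $o$ with weight outside $(\kappa,1-\kappa)$ is less than $\alpha$. Given $\beta$, fix $\tau$ in our sequence so small that this still holds and $\mean\sum_w\xi_{ow}>b-\beta$. Then fix $t$ so large that both statements hold for the weights $\psi(y^{2t}_{wz}y^{2t}_{zw})$. Use the latter weights on $\gnk$. Since $y^{2t}\le y^{2t+1}$, their sum at any vertex is at most a value of $\cD$, and so at most $b$. They are determined by balls of bounded radius, so (i) and (ii) follow from local convergence. (For (ii), count each edge at its tail, or use that the mean degree converges to that of $\cT$.)
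\end{proof}

Given $\phi:[n]\to\{-1,0,1\}$, call an edge $vw$ \emph{unbalanced} if $\phi(v)+\phi(w)\ne0$.

\begin{lemma}\label{lem:cuts}
For every $\eps>0$ there is $\alpha>0$ such that whp $\gnk$ has the following properties.
\begin{enumerate}
\item[(i)] Every $\phi$ with at least $\eps n/2$ nonzero values has more than $2\alpha n$ unbalanced edges.
\item[(ii)] More than $2\alpha n$ edges leave every set $X$ with $\eps n/2\le|X|\le(1-\eps/2)n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The edges $(t,1)$ form a spanning tree. Condition on it. At most $3\sum_{j\le2\alpha n}\binom nj2^j$ functions $\phi$ have at most $2\alpha n$ unbalanced tree edges. Fix one of them with at least $\eps n/2$ nonzero values. It takes the same nonzero value on $\eps n/4$ vertices, and any two vertices are joined by an edge $(t,2)$ with probability at least $1/n$. So the number of unbalanced edges $(t,2)$ is a sum of independent indicators with mean $\Omega(\eps^2n)$. For small $\alpha$, the Chernoff bound and a union bound give (i). The same argument, applied to edges leaving $X$, gives (ii).
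\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Take $\alpha$ from Lemma~\ref{lem:cuts}, then $\kappa$ from Lemma~\ref{lem:frac}, and let $\beta=\zeta=\alpha\kappa/5$. Restrict the weights $\xi$ to $\Gamma$, and put $\df(v)=b-\sum_{e\ni v}\xi_e$, so that $\df([n])\le3\zeta n$. Put $w_e=\xi_e$ if $e$ meets $S$ but not $T$, and $w_e=1-\xi_e$ if $e$ meets $T$ but not $S$. Summing the weights at the vertices of $S$ and of $T$ gives
\begin{equation}\label{eq:slack}
\Delta_b(S,T)\ge2w(E(S))+2w(E(T))+\sum_Kw(\partial K)-q(S,T)-\df(T),
\end{equation}
where $K$ runs over the components of $\Gamma-S-T$ and $\partial K$ is the set of edges leaving $K$.

Let $\phi=1$ on $S$ and $\phi=-1$ on $T$. On each odd component that is a tree, let $\phi$ be a proper colouring by $\pm1$. Let $\phi=0$ elsewhere. For an odd tree component $K$, summing $\phi(v)\sum_{e\ni v}\xi_e$ over $v\in K$ gives
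\[
b\sum_{v\in K}\phi(v)-\sum_{\substack{vz\in\partial K\\ v\in K,\ z\in T}}\phi(v)
=\sum_{vz\in\partial K}\phi(v)\phi(z)w_{vz}+\sum_{v\in K}\phi(v)\df(v).
\]
The left side is an odd integer. Of the two colourings of $K$, we choose the one that makes it negative. Then the balanced edges of $\partial K$ have total $w$-weight at least $1-\df(K)$. Substituting in \eqref{eq:slack},
\[
0\ge\Delta_b(S,T)\ge\sum_{e\in\Gamma\text{ unbalanced}}w_e-3\zeta n-\#\{K:K\text{ contains a cycle}\}.
\]
By local convergence to a tree, whp the largest number of disjoint cycles in $\gnk$ is $o(n)$. So the number of edges that are unbalanced or deleted is at most $\alpha n+3\zeta n/\kappa+\zeta n+o(n)\le2\alpha n$.

By Lemma~\ref{lem:cuts}(i), the components on which $\phi=0$ cover more than $(1-\eps/2)n$ vertices. If each has fewer than $(1-\eps)n$ vertices, then some union $X$ of them has $\eps n/2\le|X|\le(1-\eps)n$. Every edge of $\gnk$ leaving $X$ is unbalanced or deleted, contrary to Lemma~\ref{lem:cuts}(ii).
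\end{proof}

\section{Perfect matchings}\label{sec:matchings}

In this section $G=G_{n,2}$. An \emph{obstacle} is a pair $(X,S)$ of disjoint vertex sets such that all neighbours of $X$ lie in $X\cup S$ and $G[X]$ has more than $|S|$ components.

\begin{lemma}\label{lem:obstacle}
There is $\eps>0$ such that whp $G$ has no obstacle with $|X|+|S|\le\eps n$.
\end{lemma}

\begin{proof}
We describe the structure of a minimal obstacle and then count such structures.

Let $|X|+|S|$ be minimal. Then $G[X]$ has exactly $|S|+1$ components, and each vertex of $S$ is adjacent to at least two of them. Put $j=|X|-|S|\ge1$. Let $X_2$ consist of the vertices in components of $G[X]$ of size at least two, together with vertex $1$ if $1\in X$. Then $x_2:=|X_2|<2j$. Every vertex of $X_1:=X\setminus X_2$ has both its parents in $S$. Let $S_1$ be the set of vertices of $S$ with a parent in $X$, and put $i=|S_1|$ and $t=i+j\le\eps n$.

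Call a vertex of $S\setminus S_1$ \emph{plain} if it is the head of exactly two edges with tails in $X$, and both tails are in $X_1$. Let $S_0\supseteq S_1$ be the set of vertices of $S$ that are not plain. At most $2|S|+2j$ edges have tails in $X$, and each vertex of $S\setminus S_1$ receives at least two of them. Hence
\[
s_0:=|S_0|\le i+(2i+2j)+2x_2\le6t.
\]
View each vertex of $X_1$ as an edge between its two parents. In the resulting multigraph on $S$, plain vertices have degree two. No cycle consists of plain vertices only, since deleting it would leave a smaller obstacle. So the edges split into \emph{chains}, which have plain interior vertices and have their ends (possibly equal) in $S_0$. The number of chains is
\begin{equation}\label{eq:chains}
p=|X_1|-|S\setminus S_0|=j+s_0-x_2 .
\end{equation}
The parents of the vertices of $X_2$ lie in $S_0\cup X_2$, a set of size at most $8t$.

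Put $\chi(y)=\min\{1,\eps n/(y-1)\}$, with $\chi(1)=1$, and $\psi=e^{4\chi}$. Specify all the sets above and the heads of all edges with tails in $X$, and write $W=X\cup S$. The specified heads occur with probability $\prod_{x\in X\setminus\{1\}}(x-1)^{-2}$. A vertex $y\in S_1$ has a parent in $X$ with probability at most $2\chi(y)$. The probability that no vertex outside $W$ has a parent in $X$ is at most
\[
\exp\Big(-2\sum_{y\notin W,\,y\ge2}\frac{|X\cap[y-1]|}{y-1}\Big)\le\prod_{x\in X}\Big(\frac xn\Big)^2\prod_{y\in W}e^{2\chi(y)}.
\]
These events are independent, and $x/(x-1)\le e^{\chi(x)}$ for $x\ge2$. So they all occur with probability at most
\begin{equation}\label{eq:weight}
n^{-2|X|}\prod_{y\in W}\psi(y)\prod_{y\in S_1}2\chi(y).
\end{equation}

To sum over chains, define the $n\times n$ matrix
\[
K(a,a')=\frac{2\sqrt{\psi(a)\psi(a')}}{n^2}\sum_{y>\max\{a,a'\}}\psi(y).
\]
The chains from $a$ to $a'$ with $L$ vertices of $X_1$ contribute a total factor of at most $K^L(a,a')$ to \eqref{eq:weight}. As $n\to\infty$ and then $\eps\to0$, bounded convergence gives
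\[
\sum_{a,a'}K(a,a')^2\ \longrightarrow\ \int_0^1\!\!\int_0^14(1-\max\{x,x'\})^2\,dx\,dx'=\frac23 .
\]
So for small $\eps$ and large $n$ the operator norm of $K$ is at most $0.9$. Below, $c$ denotes absolute constants. The entries of $K$ are at most $c/n$, so $K^L(a,a')\le c\,(0.9)^L/n$, and $\sum_{L\ge1}K^L(a,a')\le c/n$.

Let $\eps_1=\frac1n\sum_y2\chi(y)\psi(y)$, so that $\eps\le\eps_1=O(\eps\log(1/\eps))$. Fix $i,j,s_0,x_2$. Sum \eqref{eq:weight} over $S_1$, over $S_0\setminus S_1$, over $X_2$ and its parents, and over the unordered family of chains. The result is at most
\[
\frac{(\eps_1n)^i}{i!}\cdot\frac{(cn)^{s_0-i}}{(s_0-i)!}\cdot\frac{(ct^2/n)^{x_2}}{x_2!}\cdot\frac{(ct^2/n)^p}{p!}
\le c^t\eps_1^{\,i}\Big(\frac tn\Big)^{x_2+p-s_0}\le\frac tn\,c^t\eps_1^{\,t-1}.
\]
Here we used $1/a!\le e^t/t^a$, then \eqref{eq:chains} and $t/n\le\eps_1$. For each $t$ there are $O(t^3)$ choices of $(i,j,s_0,x_2)$. If $\eps$ is small enough, the sum over $t\ge1$ is therefore $O(1/n)$.
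\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:PM}}]
Take $\eps<1/2$ from Lemma~\ref{lem:obstacle}. Assume that the conclusions of that lemma and of Proposition~\ref{prop:large} hold. If $G$ has no perfect matching, then by Theorem~\ref{thm:tutte} there is a set $S$ such that $G-S$ has at least $|S|+2$ odd components. By Proposition~\ref{prop:large}, one component of $G-S$ has at least $(1-\eps)n$ vertices. If $X$ is the union of the others, then $(X,S)$ is an obstacle with $|X|+|S|\le\eps n$, a contradiction.
\end{proof}

\section{Hamilton cycles}\label{sec:cycles}

In this section $G=G_{n,3}$. We set aside a set $R$ of $o(n)$ vertices that arrive at the very end, and call the first two parents of each of them terminals. Tutte's theorem provides a spanning subgraph of $G-R$ in which terminals have degree one and all other vertices have degree two (Lemma~\ref{lem:factor}). A random such subgraph has no cycles (Lemma~\ref{lem:acyclic}), so it consists of paths that pair up the terminals. The vertices of $R$ pair up the terminals too, uniformly and independently. Two given pairings rarely form a single cycle, but there are enough different path systems for one of them to succeed.

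\subsection*{Pruning and marking}

The first vertices of $G$ span a dense subgraph, which we thin out as follows. Order the edges $(t,i)$ lexicographically, and let every vertex \emph{select} the last three edges incident with it. The selected edges form a spanning subgraph $G^\circ$ of minimum degree at least three. Let $\theta\in(0,10^{-5}]$ be a constant, to be fixed below. A vertex is \emph{old} if it is at most $\theta n$, and an edge is \emph{young} if its tail is not old. Let $G^*$ consist of $G^\circ$ and all young edges. Note the following.
\begin{equation}\label{eq:prune}
\parbox{0.86\textwidth}{The non-young edges of $G^*$ depend on the young edges only through the numbers $\min\{3,\text{number of young edges with head }v\}$ for old $v$.}
\end{equation}

\begin{lemma}\label{lem:spread}
If $J$ is a multigraph on $[n]$ with $j$ edges, then
\[
\pr(J\subseteq G^\circ)\le(100/n)^j\qquad\text{and}\qquad\pr(J\subseteq G^*)\le(100/n)^j\,\theta^{-j'},
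\]
where $j'$ is the number of edges of $J$ with an end larger than $\theta n$.
\end{lemma}

\begin{proof}
Fix the labels $(t,i)$ of the edges of $J$, in at most $3^j$ ways, and write $t_e$ for the tail of $e$. These edges have the required heads with probability at most $\prod_{e\in J}2/t_e$. Let $J_1$ be the set of edges that have to be selected: all of them for the first bound, and the non-young ones for the second. Assign each edge of $J_1$ to an end that selects it, in at most $2^j$ ways.

Suppose that $v$ is assigned $j_v\in\{1,2,3\}$ edges, and that $t_v\ge v$ is the smallest of their tails. The number $N_v$ of edges outside $J$ with head $v$ and tail above $t_v$ must be at most $3-j_v$. This implies $3(1-j_v/3)^{N_v}\ge1$, with the convention $0^0=1$. Put $a_t=\frac1{t-1}\sum_{v:t_v<t}j_v/3\le1$. By independence,
\[
\mean\prod_v(1-j_v/3)^{N_v}=\prod_{(t,i)\notin J}(1-a_t)\le\exp\Big(j-3\sum_{t=2}^na_t\Big)\le e^j\prod_v\Big(\frac{t_v}n\Big)^{j_v}\le e^j\prod_{f\in J_1}\frac{t_f}n .
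\]
Altogether, each edge of $J_1$ contributes a factor of at most $36e/n<100/n$, and each other edge at most $100/(\theta n)$.
\end{proof}

We use the parameters
\[
r=100,\quad \ell=\big\lceil\sqrt{\log\log\log n}\,\big\rceil,\quad \gamma=\ell^{-1/2},\quad \delta=e^{-\ell^2},\quad \omega=\lceil\delta^{-2}\rceil,\quad m=n-\lceil\delta n\rceil .
\]
For every constant $c$ we have $c^\ell\delta\to0$ and $c^{\omega^2}=n^{o(1)}$. A cycle is \emph{short} if its length is at most $\omega$. A vertex is \emph{late} if it is larger than $m$.

Independently of $G$ and of each other, we \emph{mark} the labels $(t,i)$ with $\theta n<t\le m$, each with probability $\gamma$. Let $M$ be the set of marked edges. A vertex is \emph{special} if it is late or is the tail of a marked edge. The expected number of special vertices is at most $4\gamma n$. Write $s(J)$ for the number of special vertices in $J$.

\begin{lemma}\label{lem:sparse}
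For every $\eta>0$ there is $\eps>0$, independent of $\theta$, such that whp every connected subgraph $J$ of $G^\circ$ that contains a cycle and has $j\le\eps n$ vertices satisfies
\[
e(J)-j+s(J)\le\eta j.
\]
The same holds for $G^*$, with $\eps$ depending on $\eta$ and $\theta$.
\end{lemma}

\begin{proof}
Suppose that $e(J)=j+a$, where $0\le a\le2j$, and that $s(J)=s$. Choose the vertices, the special ones among them, a spanning tree, and $a+1$ further edges. By Lemma~\ref{lem:spread}, the expected number of such subgraphs is at most
\[
\frac{n^j}{j!}\,2^j(4\gamma)^s\,j^{j-2}\,\frac{(3j^2)^{a+1}}{(a+1)!}\Big(\frac Kn\Big)^{j+a}\le c^j\Big(\frac{cj}n\Big)^a(4\gamma)^s,
\]
where $K=100$ or $K=100/\theta$, and $c$ depends only on $K$. Sum over all $j,a,s$ with $a+s>\eta j$. Every term tends to zero, and for small $\eps$ the sum is dominated by the convergent series $\sum c^j(c\eps)^{a+s}$.
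\end{proof}

We can now fix $\theta$. Let $\eps_0<1/2$ be given by Lemma~\ref{lem:sparse} for $G^\circ$ and $\eta=1/200$. Let $\zeta$ be given by Proposition~\ref{prop:large} for $\eps_0$, and put $\theta=\min\{\zeta/4,10^{-5}\}$.

A vertex is \emph{crowded} if it is within distance $\rho:=r+2$ of a special vertex in $G^*$. An edge is \emph{clear} if it is young and has no crowded end.

\begin{lemma}\label{lem:typical}
Whp, $G^*$ has the following properties.
\begin{enumerate}
\item[(i)] There are $o(n)$ crowded vertices and $o(n)$ short cycles, and the maximum degree is $O(\log n)$. At least $\theta n/2$ old vertices are not crowded and are heads of at least three young edges.
\item[(ii)] No connected subgraph with at most $\omega^2$ vertices contains two cycles.
\item[(iii)] Every cycle has an edge with no crowded end. Every cycle that is not short has at least $\omega/10$ clear edges that lie on no short cycle.
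\item[(iv)] All but $o(\delta n)$ late vertices $z$ satisfy the following: the ball of radius $2\omega$ around $z$ contains no cycle; no other late vertex is within distance $4\ell$ of $z$; and every path of length $\ell+1$ from $z$ has at least $\ell/10$ clear edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=100/\theta$. By Lemma~\ref{lem:spread}, the expected number of crowded vertices is $O(\gamma n)$ and that of short cycles is $O(K^\omega)$. The Chernoff bound gives the maximum degree. The number of young edges at a given old vertex is asymptotically Poisson with mean $3\log(1/\theta)>30$, and the number of old vertices with at least three young edges is concentrated by Azuma's inequality. This proves (i). The count in the proof of Lemma~\ref{lem:sparse}, with $a=1$, shows that (ii) fails with probability $n^{-1+o(1)}$.

For (iii), we first show that a cycle $Q$ of length $L$ has at most $L/20$ crowded vertices. Suppose otherwise. Then $L=o(n)$ by (i). Join an auxiliary vertex $*$ to all special vertices and take a breadth-first search tree from $*$. Let $B$ be the union of the paths in this tree from $*$ to the crowded vertices of $Q$. The vertices of $B$ cut $Q$ into more than $L/20$ arcs. The tree $B$ has no path longer than $2\rho+2$, so at least a fraction $1/(2\rho+3)$ of the arcs are not edges of $B$. Each such arc adds one to the cycle rank. Hence the connected graph $J=(B\cup Q)-*$, which has $j\le(\rho+1)L$ vertices, satisfies
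\[
e(J)-j+s(J)\ge\frac{L}{20(2\rho+3)}.
\]
This contradicts Lemma~\ref{lem:sparse} for small $\eta$. So at most $L/10$ edges of $Q$ have a crowded end.

A cycle of length $L$ with $y$ young edges has at least $L-y$ old vertices. By Lemma~\ref{lem:spread}, the expected number of $L$-cycles with $y\le L/4$ is at most
\begin{equation}\label{eq:young}
\sum_{y\le L/4}\binom Ly100^L\theta^{L-2y}\le(200\sqrt\theta)^L\le(2/3)^L .
\end{equation}
So whp every cycle of length $L>\omega$ has at least $L/4-L/10$ clear edges. If such a cycle meets a short cycle, then (ii) shows that $L>\omega^2-\omega$ and that each of its segments with at most $\omega^2/2$ vertices meets at most one short cycle. Thus only $O(L/\omega)$ of its edges lie on short cycles, and (iii) follows.

By Markov's inequality, for (iv) it suffices to show that each condition fails for a given $z$ with probability $o(1)$. By Lemma~\ref{lem:spread}, the first two fail with probability $K^{O(\omega)}/n$ and $O(K^{4\ell}\delta)$. Let $L=\ell+1$. The bound \eqref{eq:young} also applies to paths of length $L$ from $z$. Suppose that the first condition holds and that such a path has more than $L/20$ crowded vertices. Each special vertex accounts for at most $2\rho+1$ of them. So $z$ lies in a tree with $O(L)$ vertices, of which $\Omega(L)$ are special and different from $z$. The expected number of such trees is $K^{O(L)}\gamma^{\Omega(L)}=o(1)$.
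\end{proof}

\subsection*{Terminals and spanning path systems}

Let $R$ be the set of late vertices $z$ with the following properties: $z$ has no children, and the head of each edge $(z,i)$ lies in $[m]$, at distance more than $r$ in $G^*[[m]]$ from every head in $[m]$ of another edge with a late tail. For $z\in R$, the heads of $(z,1)$ and $(z,2)$ are \emph{terminals}, and the head of $(z,3)$ is an \emph{anchor}. Put $N=|R|$ and $H=G^*-R$. Each $z\in R$ is at distance more than $r+2$ in $G^*$ from all other late vertices. By Lemma~\ref{lem:typical}(iv), $N\sim\delta n$ whp.

Let $\sigma$ be the pairing of the $2N$ terminals in which the two terminals of each $z\in R$ are paired. Let $\cH$ record the set $R$, the set of terminals, and the heads of all edges other than $(z,1),(z,2)$, $z\in R$. Permuting the terminals among these $2N$ edges preserves the probability of the outcome. By \eqref{eq:prune} and the definition of $R$, it also preserves $R$ and $H$. So $\cH$ determines $H$, and given $\cH$ the pairing $\sigma$ is uniform.

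A marked edge is \emph{active} if its distance in $H$ from every other marked edge and from every anchor exceeds $r$. Let $D$ be the set of active edges. Let $\Omega$ be the set of spanning subgraphs of $H-D$ that have no short cycle, have degree one at each terminal, and have degree two at all other vertices. If $\Omega\neq\emptyset$, let $F$ be a uniformly random member of $\Omega$. Since $\Omega$ is determined by $\cH$ and $M$,
\begin{equation}\label{eq:uniform}
\text{given $\cH$, $M$ and $F$, the pairing $\sigma$ is uniformly distributed.}
\end{equation}

\begin{lemma}\label{lem:factor}
Whp, $\Omega\ne\emptyset$.
\end{lemma}

\begin{proof}
Assume that the conclusions of Proposition~\ref{prop:large} and Lemmas~\ref{lem:sparse} and~\ref{lem:typical} hold. Let $D^+$ consist of $D$, the edges $(z,3)$ for $z\in R$, and one edge with no crowded end from each short cycle of $G^*$. Put $\Gamma=G^*-D^+$. The vertices of $R$ have degree two in $\Gamma$, so removing $R$ from a $2$-factor of $\Gamma$ leaves a member of $\Omega$. Suppose that $\Gamma$ has no $2$-factor.

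\begin{claim}
Each vertex is incident with at most one edge of $D^+$. A connected subgraph $J\subseteq\Gamma$ with at most $r$ vertices meets at most three edges of $D^+$. If it meets three, then some $z\in R$ has degree two in $J$.
\end{claim}

\begin{proof}[Proof of the claim]
If $J$ meets an edge taken from a short cycle, then it meets no other edge of $D^+$, by the choice of that edge and Lemma~\ref{lem:typical}(ii). If $J\subseteq H$, then the definitions of $R$ and $D$ show that $J$ meets at most one edge of $D^+$. Otherwise $J$ contains exactly one $z\in R$. The only edge of $D^+$ at $z$ is $(z,3)$, and $J-z$ has at most $d_J(z)\le2$ components, each contained in $H$.
\end{proof}

At most $3\theta n+o(n)\le\zeta n$ edges of $G$ are missing from $\Gamma$. Take $S,T$ from Theorem~\ref{thm:tutte}. Let $U$ be the union of the components of $\Gamma-S-T$ other than the large one given by Proposition~\ref{prop:large}. Then $W=S\cup T\cup U$ has at most $\eps_0n$ vertices, no edge joins $U$ to $[n]\setminus W$, and
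\begin{equation}\label{eq:barrier}
2|S|+\sum_{v\in T}\big(d_{\Gamma-S}(v)-2\big)<q,
\end{equation}
where $q$ is the number of components $K$ of $\Gamma[U]$ with $e(K,T)$ odd.

These properties survive the deletion of an edge. Indeed, $q$ can drop only if the edge joins $T$ to $U$, and then both sides of \eqref{eq:barrier} drop by one. So they hold in $\Gamma^\circ=G^\circ-D^+$. From now on, degrees and edge counts refer to $\Gamma^\circ$, which has minimum degree at least two by the claim.

Among all triples $(S,T,U)$ with these properties, take one with $|W|$ minimal. Then $\Gamma^\circ[W]$ is connected and all components of $U$ are odd. If $v\in T$ is adjacent to $a$ components of $U$, then $d_{\Gamma^\circ-S}(v)\le a+1$, since otherwise we could discard $v$ and these components. In particular,
\begin{equation}\label{eq:oneout}
\text{each $v\in T$ has at most one edge that does not go to $S\cup U$.}
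\end{equation}
As $W\neq\emptyset$ and the minimum degree is at least two, $S\cup U\ne\emptyset$.

Let $l(v)$ be the number of edges of $D^+\cap G^\circ$ at $v$, so that $d(v)\ge3-l(v)$. Put $x=e(W)+l(W)-|W|$. By \eqref{eq:barrier},
\begin{equation}\label{eq:ST}
e(S,T)+l(T)\ge|T|+2|S|-q+1 .
\end{equation}
For a component $K$ of $U$, let $e^+(K)$ be the number of edges meeting $K$. Then $e^+(K)+l(K)$ is at least $3$ if $|K|=1$, and at least $(3|K|+1)/2$ in general. In either case it is at least $\frac54|K|+1$. Adding these bounds to \eqref{eq:ST} gives
\[
x\ge1+|S|+|U|/4,
\]
and so $x\ge2$. Also \eqref{eq:oneout} gives $x\ge2|T|-|W|$. Hence $|W|\le x+2(|S|+|U|)<9x$.

On the other hand,
\[
x\le e(G^\circ[W])-|W|+d^+,
\]
where $d^+$ is the number of edges of $D^+$ that meet $W$. Suppose that $|W|>r$. By walking around a spanning tree, we can cover $\Gamma^\circ[W]$'s vertices by $\lceil2|W|/r\rceil\le3|W|/r$ connected subgraphs with at most $r$ vertices each. The claim and the choice of $\eps_0$ give $x\le|W|/200+9|W|/100<|W|/9$, a contradiction.

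So $|W|\le100$, and $e(G^\circ[W])\le|W|$ by Lemma~\ref{lem:sparse}. If $G^\circ[W]$ contains a cycle, then Lemma~\ref{lem:sparse} for $G^*$ shows that no special vertex lies in or next to $W$. Then $d^+\le1$ by Lemma~\ref{lem:typical}(ii), and $x\le1$, a contradiction.

Hence $G^\circ[W]$ is a tree, $d^+=3$ and $x=2$. Each component $K$ of $U$ is now a tree, so $e^+(K)+l(K)\ge2|K|+1$. With \eqref{eq:ST} this gives $x\ge1+|S|+|U|$. Thus $S\cup U$ is a single vertex. By \eqref{eq:oneout}, $W$ spans a star centred at this vertex, and all vertices of $T$ have degree two. By the claim the centre belongs to $R$ and $|T|=2$. Whether the centre lies in $S$ or in $U$, both sides of \eqref{eq:barrier} are then zero. This is the final contradiction.
\end{proof}

The next lemma is the reason for choosing $F$ uniformly. A cycle of $F$ can be opened into a path whose ends are the two terminals of one new late vertex, and \eqref{eq:uniform} shows that such paths are rare.

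\begin{lemma}\label{lem:acyclic}
Whp, $F$ has no cycle.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of outcomes $(G,M,F)$ for which the conclusions of Lemma~\ref{lem:typical} hold, $N\ge\delta n/2$, and $F$ has a cycle. We compare with the same construction on $n+1$ vertices, keeping the set of old vertices and the values of $m,\gamma,\omega$. Its objects carry primes.

Given an outcome in $\mathcal E$, choose a clear edge $e$ that lies on a cycle of $F$ and on no short cycle of $G^*$. Let $u$ be its tail and $v$ its head. Then choose two old vertices $w,w'$ that are not crowded, are heads of at least three young edges, and are at distance more than $r$ in $G^*$ from $e$ and from each other. By Lemma~\ref{lem:typical}, there are at least $(\omega/10)(\theta n/3)^2$ choices. Make the following changes.
\begin{itemize}
\item Change the head of $e$ from $v$ to $w$, and mark $e$.
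\item Add the vertex $n+1$, with parents $u,v,w'$ in this order.
\item Put $F'=F-e$.
\end{itemize}
By \eqref{eq:prune}, the non-young edges of $G^*$ do not change: $v$ loses one young edge and gains one, while $w$ and $w'$ already had three.

None of $u,v,w,w'$ is crowded. So the balls of radius $r$ around the existing marked edges, and around the heads of existing edges with late tails, are unchanged and avoid these four vertices. Thus no vertex of $[n]$ enters or leaves $R$, and no previously marked edge enters or leaves $D$. Since $e$ was on no short cycle, the vertices $u,v,w'$ are now at mutual distances more than $r$ in $G'^*-(n+1)$. It follows that
\[
R'=R\cup\{n+1\},\qquad D'=D\cup\{e\},\qquad H'-D'=H-D-e,
\]
and that the new terminals are $u$ and $v$. In particular $F'\in\Omega'$.

Adding the edge $uv$ to any member of $\Omega'$ gives a member of $\Omega$, again because $e$ was on no short cycle. So $|\Omega'|\le|\Omega|$, and
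\[
\pr(G',M',F')\ge\gamma n^{-3}\pr(G,M,F).
\]
The new outcome determines the old one and the choices made, since $u,v,w'$ are the parents of $n+1$ and $e$ is the only marked edge with tail $u$. In every new outcome, $N'\ge\delta n/2+1$ and the two terminals of $n+1$ are the ends of one path of $F'$. Given $\cH',M',F'$, these two terminals form a uniformly random pair. So the new outcomes have total probability at most $1/(\delta n)$. Therefore
\[
\pr(\mathcal E)\cdot\frac\omega{10}\Big(\frac{\theta n}3\Big)^2\frac\gamma{n^3}\le\frac1{\delta n},
\qquad\text{that is,}\qquad
\pr(\mathcal E)\le\frac{90}{\theta^2\gamma\delta\omega}=o(1).\qedhere
\]
\end{proof}

\subsection*{Joining the paths}

The union of two pairings of $2N$ points is a collection of alternating cycles, where a common pair counts as a cycle of length two. Call the pairings \emph{compatible} if there is only one cycle. A uniform pairing is compatible with a given one with probability
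\[
P_N=\prod_{i=2}^N\frac{2i-2}{2i-1}\ge\frac1{\sqrt{2N-1}} .
\]
Let $P(\pi,\pi')$ be the probability that it is compatible with both $\pi$ and $\pi'$. Probabilities of this kind were studied by Kim and Wormald~\cite{KW}. We need a bound that allows common pairs and any cycle structure.

\begin{lemma}\label{lem:pairings}
Fix $\tau\in(0,1/10]$. If $\pi$ and $\pi'$ have at most $\tau N$ common pairs, then $P(\pi,\pi')\le(1+O(\tau)+o(1))P_N^2$, uniformly as $N\to\infty$.
\end{lemma}

\begin{proof}
The probability depends only on the cycle lengths of $\pi\cup\pi'$. Expose the random pairing one pair at a time. When $2i\ge4$ points remain, take a point $a$ on a shortest cycle, of length $2h$ say, and expose its partner $a'$. We need $a'\notin\{\pi(a),\pi'(a)\}$. This has probability $s_i=\frac{2i-3}{2i-1}$ if $h\ge2$, and $s_i=\frac{2i-2}{2i-1}$ if $h=1$. Condition on this event, delete $a$ and $a'$, and add the pair $\pi(a)\pi(a')$ to $\pi$ and the pair $\pi'(a)\pi'(a')$ to $\pi'$. This defines a Markov chain $(\pi_i,\pi_i')$, $i=N,N-1,\dots$, and for $j=\lfloor N/10\rfloor$,
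\begin{equation}\label{eq:chain}
P(\pi,\pi')=\mean\Big[P(\pi_j,\pi_j')\prod_{i=j+1}^Ns_i\Big].
\end{equation}
If $a'$ is on another cycle, the two cycles merge. If $a'$ is on the cycle of $a$, then this cycle stays whole ($h-1$ choices) or splits in two ($h-2$ choices). When there are $c$ cycles we have $h\le i/c$. So $c$ decreases with probability at least $1-1/c$ and increases with probability at most $1/(2c)$.

A step with $h=1$ removes a common pair. In a step with $h\ge2$, at most two choices of $a'$ create common pairs, and they create at most two. Hence, with probability $1-e^{-\Omega(\sqrt N)}$, at most $\tau N+\sqrt N$ of the steps have $h=1$. In that case the product in \eqref{eq:chain} is at most $e^{O(\tau)+o(1)}\prod_{i>j}\frac{2i-3}{2i-1}$. It is always at least $\prod_{i>j}\frac{2i-3}{2i-1}$.

If $\pi''$ is uniform, then $\mean P(\pi,\pi'')=P_N^2$, and $\pi''$ shares $O(1)$ pairs with $\pi$ on average. So we can fix $\pi''$ with at most $N/10$ pairs in common with $\pi$ and with $P(\pi,\pi'')\le(1+o(1))P_N^2$.

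Couple the chains started from $(\pi,\pi')$ and $(\pi,\pi'')$ by using one uniform variable in $[0,1]$ per step. In each chain, merges correspond to an initial interval and splits to a final interval. Let $Y$ be the larger of the two numbers of cycles. Initially $Y\le0.55N$. While $Y\ge2$, it decreases if the uniform variable is below $1-1/Y$, and it can increase only if the variable is above $1-1/(2Y)$. So its drift is at most $-1+3/(2Y)$. This is at most $-0.7$ for $Y\ge5$ and at most $-1/4$ for $Y\ge2$. By Azuma's inequality, with probability $1-e^{-\Omega(N)}$, $Y$ falls to at most $4$ within $0.8N$ steps, and then to $1$ within $0.1N$ further steps. At that moment both chains consist of one cycle, and from then on we run them identically. By \eqref{eq:chain},
\[
P(\pi,\pi')\le e^{O(\tau)+o(1)}P(\pi,\pi'')+e^{-\Omega(\sqrt N)},
\]
and the lemma follows.
\end{proof}

The paths of $F$ define a pairing $\pi_F$ of the terminals. It remains to use the marks to show that this pairing varies enough.

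\begin{proof}[{\bf Proof of Theorem~\ref{thm:HC}}]
Fix $\tau\in(0,1/40)$. Call a terminal $a$ \emph{good} if
\begin{enumerate}
\item[(a)] in $H$, no other terminal is within distance $3\ell$ of $a$, and the ball of radius $\omega$ around $a$ contains no cycle;
\item[(b)] every path $Q$ of length $\ell$ from $a$ in $H$ satisfies $\pr(Q\cap D=\emptyset\mid\cH)\le\tau$.
\end{enumerate}
This notion depends only on $\cH$.

\begin{claim}
Whp, all but $o(N)$ terminals are good.
\end{claim}

\begin{proof}[Proof of the claim]
Lemma~\ref{lem:typical}(iv) takes care of (a). Call an edge \emph{open} if its tail is in $(\theta n,m]$ and its distance in $H$ from all marked edges and anchors exceeds $r$. Clear edges are open. Let $\beta(a)$ be the conditional probability, given $\cH$, that some path of length $\ell$ from $a$ in $H$ has fewer than $\ell/10$ open edges. By Lemma~\ref{lem:typical}(iv), $\mean\sum_a\beta(a)=o(\delta n)$. So whp all but $o(N)$ terminals have $\beta(a)\le\tau/2$.

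Fix $\cH$ and $Q$. Let $\mathcal B$ be the event that $Q$ has no active edge and at least $\ell/10$ open edges. For $M\in\mathcal B$, marking one open edge of $Q$ multiplies the probability by at least $\gamma$ and makes that edge the only active edge of $Q$. The operation is therefore injective, and $\pr(\mathcal B\mid\cH)\le10/(\gamma\ell)=o(1)$. So (b) holds whenever $\beta(a)\le\tau/2$.
\end{proof}

By the claim and Lemmas~\ref{lem:factor} and~\ref{lem:acyclic}, whp $\cH$ has the following properties: $N\ge\delta n/2$; at most $\tau N/2$ terminals are not good; and with conditional probability at least $1-\tau$, the graph $F$ exists and has no cycle. Condition on such an $\cH$.

Let $(M_1,F_1)$ and $(M_2,F_2)$ be independent copies of $(M,F)$, with active sets $D_1$ and $D_2$. We bound the number of pairs common to $\pi_{F_1}$ and $\pi_{F_2}$, when both exist. At most $2n/\omega=o(N)$ of them come from a path longer than $\omega$ in $F_1$ or $F_2$, and at most $\tau N/2$ contain a terminal that is not good. For a good terminal $a$, let $Q_a$ consist of the first $\ell$ edges of its path in $F_1$. If $a$ belongs to one of the remaining common pairs, then by (a) its paths in $F_1$ and $F_2$ coincide, and so $Q_a\cap D_2=\emptyset$.

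Given $F_1$, the events $Q_a\cap D_2=\emptyset$ have probability at most $\tau$ each, by (b). They are independent, since by (a) they depend on the marks of disjoint sets of edges. By the Chernoff bound, at most $3\tau N$ of them occur, except with probability $e^{-\Omega(N)}$. Hence
\begin{equation}\label{eq:overlap}
\pr\big(F_1,F_2\text{ exist and }|\pi_{F_1}\cap\pi_{F_2}|>4\tau N\big)\le e^{-\Omega(N)} .
\end{equation}

For a pairing $\sigma$ of the terminals, define
\[
Z(\sigma)=\pr\big(F\text{ exists, has no cycle, and }\pi_F\text{ is compatible with }\sigma\big),
\]
where the probability is over $M$ and $F$ only. If $Z(\sigma)>0$ for the pairing $\sigma$ given by $G$, then the paths of some $F$, together with the edges $(z,1)$ and $(z,2)$ for $z\in R$, form a Hamilton cycle of $G$. Since $\sigma$ is uniform, $\mean Z\ge(1-\tau)P_N$. By \eqref{eq:overlap} and Lemma~\ref{lem:pairings},
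\[
\mean Z^2\le(1+O(\tau)+o(1))P_N^2+e^{-\Omega(N)}=(1+O(\tau)+o(1))P_N^2 .
\]
Thus $\pr(Z>0)\ge(\mean Z)^2/\mean Z^2\ge1-O(\tau)-o(1)$. As $\tau$ can be taken arbitrarily small, $G_{n,3}$ is Hamiltonian whp.
\end{proof}

\end{document}
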